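\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}

\title{\scshape Highly connected subgraphs in graphs of large minimum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Krone showed that minimum degree $3k-1$ forces a $(k+1)$-connected subgraph, and conjectured that the constant $3$ can be lowered. We prove this conjecture. We also show that the least minimum degree that forces a $(k+1)$-edge-connected subgraph is $k+(1+o(1))\sqrt{k\log_2k}$.
\end{abstract}

\section{Introduction}

How much connectivity must occur inside a graph\footnote{Graphs are finite, simple and nonempty.} all of whose degrees are large? The classical answers use only the average degree. Mader proved that average degree $4k$ forces a $(k+1)$-connected subgraph \cite{Mader72}. He conjectured that $3k-1$ suffices, and his examples show that nothing smaller does \cite{Mader79}. For work on that conjecture and its variants, see \cite{BK,Carmesin,KroneAv}.

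Krone \cite{Krone} recently proved that \emph{minimum} degree $3k-1$ suffices. He also constructed graphs of minimum degree $\frac{17}{6}k-O(1)$ without a $(k+1)$-connected subgraph, and conjectured that minimum degree $Ck-1$ suffices for some constant $C<3$. Our first result confirms this.

\begin{thm}\label{vertex}
There is a constant $\gamma>0$ such that, for all $k\geq1$, every graph of minimum degree at least $(3-\gamma)k-1$ has a $(k+1)$-connected subgraph.
\end{thm}

So the thresholds for minimum degree and average degree differ by a constant factor. Our value $\gamma=10^{-48}$ is not optimised, and we do not determine the best one.

For $(k+1)$-edge-connected subgraphs, average degree $2k$ suffices and is best possible \cite{Mader71}. Krone \cite{Krone} showed that minimum degree $k+k^{1/2+\alpha}$ suffices for every fixed $\alpha>0$ and large $k$, whereas $k+C\sqrt k$ does not suffice for any constant $C$. His construction assumes $2^{2C^2}C\leq\sqrt k$, which allows $C$ to be about $\frac12\sqrt{\log_2k}$. Our second result determines the second-order term, including its constant.

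\begin{thm}\label{edge}
For $k\geq2$, every graph of minimum degree at least
\[
k+\sqrt{k\log_2k}+10\sqrt k\,(\log_2k)^{1/4}
\]
has a $(k+1)$-edge-connected subgraph. There are graphs of minimum degree at least $k+\sqrt{k\log_2k}-o(\sqrt k)$ that have none.
\end{thm}

\vspace{.3cm}

Krone's proof of the bound $3k-1$ charges each vertex a penalty for its missing degree, and shows by induction along separations that the total penalty stays large. If the degree bound is lowered by $\gamma k$, a little is lost whenever a separation cuts off a nearly complete graph on about $k$ vertices, and these losses add up. However, the separator of such a separation contains many non-edges. We remember two separators of this kind and give their vertices a discount, which pays for the loss. Keeping account of the non-edges in separators along a recursive decomposition is a technique used for average degree by Carmesin \cite{Carmesin}.

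For Theorem~\ref{edge} we again follow a recursive decomposition. This time we distinguish edges lost by deleting one vertex from edges lost in a cut with two large sides.

\section{Anti-edges and penalties}\label{sec:basic}

This section contains two estimates on which the proof of Theorem~\ref{vertex} rests.

Fix $k\geq1$. Call a graph \emph{splittable} if it has no $(k+1)$-connected subgraph. A \emph{separation} of a graph $H$ is a pair of induced subgraphs $A,B$, its \emph{sides}, such that $A\cup B=H$, the \emph{separator} $S=V(A)\cap V(B)$ has exactly $k$ vertices, and the \emph{interiors} $V(A)\sm S$ and $V(B)\sm S$ are nonempty. A splittable graph with at least $k+2$ vertices has a separating set of size at most $k$. Enlarging this set, we see that it has a separation.

An \emph{anti-edge} is a pair of distinct non-adjacent vertices. The case $X=\emptyset$ of the next lemma is due to Matula \cite{Matula}.

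\begin{lem}\label{anti}
Let $H$ be splittable with $k+t$ vertices, where $t\geq0$, and let $X\subseteq V(H)$. Then at least $(t^2-|X|^2-1)/3$ anti-edges of $H$ have an end outside $X$.
\end{lem}

\begin{proof}
We use induction on $t$; the cases $t\leq1$ are trivial. Let $Y_1,Y_2$ be the interiors of a separation. Put $t_i=|Y_i|$ and $x_i=|X\cap Y_i|$, so that $t=t_1+t_2$.

We can number the interiors so that
\begin{equation}\label{order}
t_1(t_2-t_1)\geq x_1(x_2-x_1).
\end{equation}
Indeed, suppose that $t_1\leq t_2$ and that \eqref{order} fails. As $x_1\leq t_1$, we have $x_2-x_1>t_2-t_1\geq0$. Adding the squares of these differences to the two sides of the failed inequality gives $x_2(x_2-x_1)>t_2(t_2-t_1)$. So \eqref{order} holds for the other numbering.

Between $Y_1$ and $Y_2$ there are $t_1t_2-x_1x_2$ anti-edges with an end outside $X$. By induction, $H-Y_1$ has at least $(t_2^2-(|X|-x_1)^2-1)/3$ further ones. The sum of these numbers exceeds the claimed bound by
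\[
\tfrac13\bigl(t_1(t_2-t_1)+x_1(2|X|-x_1-3x_2)\bigr).
\]
This is non-negative by \eqref{order} and $|X|\geq x_1+x_2$.
\end{proof}

It is convenient to measure in units of $k$. For a vertex set $U$ and a function $f$ on it, write
\[
\|U\|=|U|/k,\qquad f[U]=\frac1k\sum_{v\in U}f(v).
\]
For a graph $H$ put $n(H)=\|V(H)\|$, and for a vertex $v$ of degree $d_H(v)$ put
\[
D_H(v)=\frac{d_H(v)+1}{k},\qquad \bar D_H(v)=n(H)-D_H(v).
\]
Thus $v$ lies in $k\bar D_H(v)$ anti-edges. With $x^+=\max\{x,0\}$, we define two \emph{penalties},
\[
q_H(v)=(3-D_H(v))^+\quad\text{and}\quad p_H(v)=\min\{q_H(v),1\},
\]
with totals $Q(H)=q_H[V(H)]$ and $P(H)=p_H[V(H)]$. The penalty $p_H$ and the following lemma are Krone's \cite{Krone}; we include his short proof.

\begin{lem}\label{krone}
If $H$ is splittable and $n(H)\geq2$, then $P(H)\geq2$.
\end{lem}

\begin{proof}
If $n(H)=2$, then $p_H\equiv1$. Otherwise take a separation $A,B$, write $n(A)=1+a$ and $n(B)=1+b$ with $a\leq b$, and use induction.

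If $b\leq1$, then $p_H=1$ on both interiors and $p_H\geq2-a-b$ on the separator, so $P(H)\geq2$. If $a\leq1<b$, then in passing from $B$ to $H$ the separator loses at most $a$, while the interior of $A$ contributes $a$. So $P(H)\geq P(B)\geq2$. If $a>1$, the two interiors contribute at least $(P(A)-1)+(P(B)-1)\geq2$.
\end{proof}

\section{Nearly extremal graphs}\label{sec:stab}

Here we show that a graph for which Lemma~\ref{krone} is almost tight has large total $Q$, provided that its order is in a suitable range. This will start the induction in Section~\ref{sec:marks}. In both sections we use the constants
\[
\sigma=10^{-7},\quad c=10^{-38},\quad \eps=10^{-39},\quad \eta=10^{-47},\quad \gamma=10^{-48},
\]
and we assume that $k\geq1/\gamma$. A graph $H$ is \emph{small} if $n(H)\leq2+\sigma$, and \emph{large} otherwise.

\begin{prop}\label{stab}
Let $H$ be a large splittable graph that has a separation with two small sides. Then $P(H)\geq2+c$ or $Q(H)\geq3+\sigma/2$.
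\end{prop}

\begin{eg}
Join $K_k$ completely to an independent set, so that the resulting graph $H$ has $2\leq n(H)\leq3$. Then $H$ is splittable and $P(H)=2$, while $Q(H)=n(H)+1-O(1/k)$.
\end{eg}

The next lemma says that this value of $Q$ is forced by about $k$ vertices that are adjacent to almost everything.

\begin{lem}\label{universal}
Let $1/k\leq\theta\leq1/10$, and let $H$ be splittable with $2\leq n(H)\leq4$. Suppose that some vertex set $U$ satisfies $\|U\|\geq1-\theta$ and $\bar D_H[U]\leq\theta^2$. Then $Q(H)\geq n(H)+1-100\theta$.
\end{lem}

\begin{proof}
At most $\theta k$ vertices of $U$ have $\bar D_H>\theta$. Remove them from $U$, and remove further vertices if more than $k$ remain. Now $1-2\theta\leq\|U\|\leq1$. Let $R_0$ consist of the vertices outside $U$ with more than $\theta k$ non-neighbours in $U$. Then $|R_0|\leq\theta k$. Put $R=V(H)\sm(U\cup R_0)$ and $j=\lceil4\theta k\rceil\leq5\theta k$.

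Suppose that $H[R]$ has average degree at least $4j$. By Mader's theorem \cite{Mader72}, it has a $(j+1)$-connected subgraph $F$. The graph $J=H[U\cup V(F)]$ has minimum degree at least
\[
|U|-\theta k+j+1\geq k+\theta k+1.
\]
So $J$ has a separation, and both its interiors have more than $\theta k$ vertices. A vertex of $U$ has at most $\theta k$ non-neighbours, so $U$ lies in the separator. The rest of the separator has at most $2\theta k\leq j$ vertices and separates $F$, a contradiction.

Hence $H[R]$ has at most $10\theta k|R|$ edges. Write $n=n(H)$ and count ordered pairs of adjacent vertices. At most $(2n-1)k^2$ of them meet $U$, at most $2\theta nk^2$ meet $R_0$, and at most $20\theta nk^2$ lie in $R$. Thus
\[
D_H[V(H)]\leq2n-1+22\theta n+n/k\leq2n-1+92\theta.
\]
The lemma follows, as $Q(H)\geq3n-D_H[V(H)]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{stab}]
Write $n=n(H)$, so that $2+\sigma<n\leq3+2\sigma$. Assume that $P(H)<2+c$.

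\medskip\noindent\emph{Case 1: $n>5/2$.}
Let $S$ be the given separator. On the interiors we have $p_H\geq1-\sigma$. On $S$ we have
\[
p_H\geq\min\{1,3-n+\bar D_H\}\geq3-n+\min\{\tfrac12,\bar D_H\}\geq3-n+\tfrac18\bar D_H.
\]
Summing gives $P(H)\geq2-3\sigma+\frac18\bar D_H[S]$. So $\bar D_H[S]\leq32\sigma$. Lemma~\ref{universal} with $U=S$ and $\theta=0.002$ gives $Q(H)\geq3.3$.

\medskip\noindent\emph{Case 2: $n=2+s$ with $\sigma<s\leq1/2$.}
Let $U$ be the set of vertices with $D_H>2$. Let $T^*$ be the set of vertices outside $U$ that have at most $k$ neighbours in $U$.

We claim that $\|T^*\|\geq s$. Suppose that $t=\|T^*\|<s$, and let $Y$ be the smaller interior of a separation of $H-T^*$. Every $v\in Y$ satisfies
\[
D_H(v)\leq t+1+\frac{1+s-t}{2}<2.
\]
So $Y$ is disjoint from $U$, and all neighbours of $v$ in $U$ lie in the separator. Hence $v\in T^*$, a contradiction.

Choose $T\subseteq T^*$ with $\|T\|=s$, and let $ek^2$ be the number of edges between $T$ and $U$. Then $e\leq s$. Outside $U$ we have $p_H=1$, and on $U$ we have $p_H=1-(D_H-2)$. As $n(H-T)=2$, we also have $(D_H-2)[U]=e-\bar D_{H-T}[U]$. Therefore
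\[
P(H)=2+(s-e)+\bar D_{H-T}[U].
\]
The last two summands are non-negative, and their sum is less than $c$.

From $s\|U\|\geq e>s-c$ we get $\|U\|\geq1-c/\sigma$. The set $U$ spans at most $ck^2/2$ anti-edges, so Lemma~\ref{anti} with $X=\emptyset$ gives $\|U\|\leq1+2\sqrt c$. Hence
\[
\bar D_H[U]=\bar D_{H-T}[U]+(s-e)+s(\|U\|-1)\leq2\sqrt c.
\]
Lemma~\ref{universal} now applies with $\theta=\sigma/200$, and gives $Q(H)\geq3+\sigma/2$.
\end{proof}

\section{Marked separators}\label{sec:marks}

In this section we prove Theorem~\ref{vertex}, by way of a statement that is better suited to induction.

A vertex set is \emph{thin} if each of its subsets of size at least $k/20$ spans more than $2\sigma k^2$ anti-edges. Subsets of thin sets are thin. A \emph{marking} of a graph is a union of two thin sets, which may be empty.

We adjust the penalties to the new degree bound by putting
\[
g_H(v)=(3-\gamma-D_H(v))^+\quad\text{and}\quad m_H(v)=\min\{g_H(v),1\}.
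\]
Note that $g_H\geq q_H-\gamma$ and $m_H\geq p_H-\gamma$. Given a marking $Z$ of $H$, the \emph{weight} of $v$ is
\[
w_{H,Z}(v)=\bigl(1-\eps-\eta\mathbf 1_Z(v)\bigr)m_H(v)+\eps g_H(v).
\]
Let $\Phi(H,Z)=w_{H,Z}[V(H)]$. A marking of $H$ restricts to a marking of every induced subgraph, which we denote by the same letter.

\begin{thm}\label{marked}
If $G$ is a large splittable graph with a marking $Z$, then $\Phi(G,Z)\geq2+\eps$.
\end{thm}

\begin{proof}[Proof that Theorem~\ref{marked} implies Theorem~\ref{vertex}]
Suppose that $G$ is splittable with minimum degree at least $(3-\gamma)k-1$. If $k<1/\gamma$, then all degrees are at least $3k-1$. So $P(G)=0$, contrary to Lemma~\ref{krone}. If $k\geq1/\gamma$, then $G$ is large and $\Phi(G,\emptyset)=0$, contrary to Theorem~\ref{marked}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{marked}]
Let $(G,Z)$ be a counterexample with as few vertices as possible. Let $A,B$ be a separation of $G$ with separator $X$, where $n(A)\geq n(B)$.

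\medskip\noindent\emph{Case 1: both sides are small.}
Here $n(G)\leq4$, so
\[
\Phi(G,Z)\geq(1-\eps-\eta)P(G)+\eps Q(G)-4\gamma.
\]
If $P(G)\geq2+c$, then $Q(G)\geq P(G)$ shows that the right hand side is at least $2+c-3\eta-4\gamma$. Otherwise, by Lemma~\ref{krone} and Proposition~\ref{stab}, it is at least $2+\eps+\eps\sigma/2-2\eta-4\gamma$. Both numbers exceed $2+\eps$, a contradiction.

\medskip\noindent\emph{Case 2: both sides are large.}
On $X$ we have $m_A+m_B-m_G\leq2$. We also have $g_A+g_B-g_G\leq3$ there. This is clear where $g_A$ or $g_B$ vanishes, and elsewhere it follows from $D_A+D_B\geq D_G$. Hence
\[
w_{A,Z}+w_{B,Z}-w_{G,Z}\leq2(1-\eps)+3\eps=2+\eps
\]
on $X$. Vertices outside $X$ have the same weight in $G$ as in their side. So $\Phi(G,Z)\geq\Phi(A,Z)+\Phi(B,Z)-(2+\eps)\geq2+\eps$, a contradiction.

\medskip\noindent\emph{Case 3: $A$ is large and $B$ is small.}
It suffices to find a marking $Z'$ of $A$ with $\Phi(A,Z')\leq\Phi(G,Z)$.

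Let $Y$ be the interior of $B$, let $b=\|Y\|\leq1+\sigma$, and let $b_0=\min\{b,1\}$. Let $ek^2$ be the number of edges between $X$ and $Y$. Let $\bar ek^2$ be the number of anti-edges of $B$ with an end in $Y$, and put
\[
\Gamma=b(1-b)+2\bar e.
\]
If $\bar e_1k^2$ anti-edges lie in $Y$ and $\bar e_2k^2$ join $X$ to $Y$, then $D_G[Y]=b(1+b)-2\bar e_1-\bar e_2$ and $e=b-\bar e_2$. Thus $(3-D_G)[Y]=\Gamma+e$.

Next, $p_G[Y]=p_B[Y]\geq b_0$. For $b\leq1$ this holds since $p_B\equiv1$, and for $b>1$ it follows from Lemma~\ref{krone} applied to $B$. Together these facts give
\begin{equation}\label{gain}
w_{G,Z}[Y]\geq(1-\eps)b_0+\eps(\Gamma+e)-\gamma b-\eta\|Y\cap Z\|.
\end{equation}
For the separator we have
\begin{equation}\label{loss}
0\leq m_A-m_G\leq b_0\ \text{ on }X,\qquad (g_A-g_G)[X]\leq e.
\end{equation}
It follows from \eqref{gain} and \eqref{loss} that
\[
\Phi(G,Z)-\Phi(A,Z)\geq\eps\Gamma-(\gamma+\eta)b.
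\]
As $\eps\sigma>\gamma+\eta$, we can take $Z'=Z$ if $\Gamma\geq\sigma b$.

So assume that $\Gamma<\sigma b$. Then $|b-1|\leq\sigma$ and $\bar e\leq2\sigma$. We make three observations.

\begin{enumerate}
\item \emph{$\Gamma\geq-k^{-2}$.} This is clear if $b\leq1$. If $b=1+s$ with $s>0$, then Lemma~\ref{anti} for $B$ and $X$ gives $3\bar e\geq2s+s^2-k^{-2}$. So $\Gamma\geq s(1-s)/3-k^{-2}$.

\item \emph{$X$ is thin.} Let $X'\subseteq X$ have at least $k/20$ vertices. Then $G[X'\cup Y]$ has at least $k+k/21$ vertices. By Lemma~\ref{anti}, it has more than $4\sigma k^2$ anti-edges. At most $2\sigma k^2$ of these meet $Y$, and the others lie in $X'$.

\item \emph{$\|Y\cap Z\|\leq0.1$.} Indeed, $Y$ spans at most $2\sigma k^2$ anti-edges, so it has fewer than $k/20$ vertices in any thin set.
\end{enumerate}

Since $w_{G,Z}\geq(1-\eta)m_G$ and $\Phi(G,Z)<2+\eps$, we have $m_G[V(G)]\leq2.01$. Also $m_G[Y]\geq b_0-\gamma b\geq0.99$, and hence $m_G[V(A)]\leq1.02$. So we can write $Z\cap V(A)$ as a disjoint union of thin sets $Z_1$ and $Z_2$ with $m_G[Z_2]\leq0.51$.

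Let $Z'=Z_1\cup X$. This is a marking of $A$, by the second observation. On the interior of $A$, replacing $Z$ by $Z'$ raises the total weight by at most $0.51\eta$. All of $X$ is marked in $Z'$, so \eqref{loss} gives
\[
(w_{A,Z'}-w_{G,Z})[X]\leq(1-\eps-\eta)b_0+\eps e.
\]
Combining this with \eqref{gain} and the other two observations, we obtain
\begin{align*}
\Phi(G,Z)-\Phi(A,Z')&\geq\eps\Gamma-\gamma b-0.1\eta+\eta b_0-0.51\eta\\
&\geq-\eps k^{-2}-2\gamma+0.38\eta>0.
\end{align*}
This contradicts the minimality of $G$.
\end{proof}

\section{Edge-connectivity}\label{sec:edge}

This section proves the first part of Theorem~\ref{edge}. It is independent of the previous ones, and uses its own notation.

Let $k\geq2$, $\ell=\log_2k$ and $\rho=\ell^{-1/4}\leq1$. Put $s=\sqrt{k\ell}+10\sqrt k/\rho$. Suppose for a contradiction that $G$ has minimum degree at least $k+s$ but no $(k+1)$-edge-connected subgraph. We use the parameters
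\[
T=\frac{4\sqrt k}{\rho},\quad K=(1+\rho)k,\quad M=\frac{4k}{\rho},\quad \theta=\ln2\cdot\sqrt{\frac{\ell}{k}},\quad L=\left\lceil\frac{\ln(1+\sqrt k)}{\ln(1+\theta)}\right\rceil.
\]
From $1/\ln(1+\theta)\leq1/\theta+1/2$ and $\ln(1+\sqrt k)\leq\frac12\ln k+1/\sqrt k$ we get
\[
L\leq\frac{\sqrt{k\ell}}2+\frac1{\ln2}+\frac{\ln(1+\sqrt k)}2+1\leq\frac{\sqrt{k\ell}}2+\frac52\sqrt k.
\]
Put $r=s-L-T/2$. As $\rho\sqrt\ell=1/\rho$, we have
\begin{equation}\label{r}
r\geq\frac{\sqrt{k\ell}}2+\frac{11\sqrt k}{2\rho}\geq T+\frac{(1+\rho)^2}2\sqrt{k\ell}.
\end{equation}
For $x\geq0$ let $\psi(x)=\int_0^x\min\{1,t/T\}\,dt$. This function is convex and satisfies
\[
\psi(x)\geq x-T/2\quad\text{and}\quad\psi'(x)^2\leq2\psi(x)/T.
\]

A \emph{piece} is a set $U$ of at least two vertices of $G$, together with non-negative integers $a(u)$ and $b(u)$ for each $u\in U$ whose sum is the number of neighbours of $u$ outside $U$. We will use $a$ to count edges to vertices that were deleted singly, and $b$ to count the others. The \emph{loads} of a piece are
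\[
B=\sum_{u\in U}\Bigl(\psi(b(u))+(a(u)-L)^+\Bigr),\qquad
N=\sum_{u\in U}\Bigl((1+\theta)^{\min\{a(u),L\}}-1\Bigr).
\]
A piece is \emph{good} if
\[
B\leq K\quad\text{and}\quad N\leq M\cdot4^{-B/K}.
\]

A vertex of degree $d$ in $G[U]$ contributes at least $k+r-d$ to $B$. In particular, a piece with two vertices has $B\geq2(k+r-1)>K$. So good pieces have at least three vertices.

\begin{lem}\label{peel}
Let $U$ be a good piece, and let $v$ have degree at most $k$ in $G[U]$. Then $U\sm\{v\}$ can be made into a good piece.
\end{lem}

\begin{proof}
Increase $a$ by one at each neighbour of $v$, and denote the new loads by $B'$ and $N'$. The vertex $v$ contributed at least $r$ to $B$. The contribution of a neighbour $u$ to $B$ rises only if $a(u)\geq L$, and then by one. Each such vertex contributes at least $\sqrt k$ to $N$, so there are at most $M/\sqrt k=T$ of them. By \eqref{r},
\[
B-B'\geq\tfrac12(1+\rho)^2\sqrt{k\ell}.
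\]
Hence $B'\leq K$ and $4^{(B-B')/K}\geq e^{(1+\rho)\theta}\geq1+(1+\rho)\theta$.

If a neighbour of $v$ contributes $y$ to $N$, then it contributes at most $(1+\theta)y+\theta$ to $N'$. Moreover, $k=\rho M/4\leq\rho M\cdot4^{-B/K}$. Therefore
\[
N'\leq(1+\theta)N+\theta k\leq\bigl(1+(1+\rho)\theta\bigr)M\cdot4^{-B/K}\leq M\cdot4^{-B'/K}.\qedhere
\]
\end{proof}

\begin{lem}\label{split}
Let a good piece $U$ be partitioned into sets $U_1,U_2$, each with at least two vertices, with at most $k$ edges between them. Then $U_1$ or $U_2$ can be made into a good piece.
\end{lem}

\begin{proof}
Let $F$ be the set of edges between $U_1$ and $U_2$. Obtain $b'(u)$ from $b(u)$ by adding the number of edges of $F$ at $u$, and leave $a$ unchanged. This makes each $U_i$ a piece, with loads $B_i$ and $N_i$ say. Clearly $N_1+N_2=N$.

Put $\pi(u)=\psi'(b'(u))\in[0,1]$. By convexity,
\[
B_1+B_2-B\leq\sum_{uv\in F}\bigl(\pi(u)+\pi(v)\bigr)\leq k+\sum_{uv\in F}\pi(u)\pi(v).
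\]
In particular, $B_1+B_2\leq K+2k\leq4k$. Since $G$ has no parallel edges, the Cauchy--Schwarz inequality gives
\begin{align*}
\sum_{uv\in F}\pi(u)\pi(v)&\leq\sqrt k\,\Bigl(\sum_{u\in U_1}\pi(u)^2\sum_{v\in U_2}\pi(v)^2\Bigr)^{1/2}\\
&\leq\frac{\sqrt k}2\sum_{u\in U}\pi(u)^2\leq\frac{\sqrt k\,(B_1+B_2)}T\leq\rho k.
\end{align*}
Thus $B_1+B_2\leq B+K$.

If $B_2>K$, then $B_1<B$ and $N_1\leq N$, so $U_1$ is good. The case $B_1>K$ is symmetric. Finally, suppose that $B_1,B_2\leq K$ and that neither piece is good. Then
\[
N>M\bigl(4^{-B_1/K}+4^{-B_2/K}\bigr)\geq2M\cdot4^{-(B+K)/(2K)}\geq M\cdot4^{-B/K},
\]
which is a contradiction.
\end{proof}

\begin{proof}[Proof of the first part of Theorem~\ref{edge}]
The set $V(G)$ with $a=b=0$ is a good piece. Take a good piece $U$ of minimum size. As $G[U]$ is not $(k+1)$-edge-connected, it has a cut with at most $k$ edges. If one side of the cut is a single vertex, apply Lemma~\ref{peel}; otherwise apply Lemma~\ref{split}. Either way we obtain a smaller good piece, a contradiction.
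\end{proof}

\section{An extremal construction}\label{sec:constr}

We now prove the second part of Theorem~\ref{edge}. Like the examples in \cite{Carmesin,Krone}, ours are built by repeatedly combining two copies of a graph. We add some new vertices before each doubling, and let their number decrease from step to step.

\begin{eg}\label{construction}
Let $k$ be large and $\ell=\log_2k$. Put
\[
m_0=\lceil\sqrt{k\ell}\,\rceil+1\quad\text{and}\quad h=\lfloor\log_2(k/m_0)\rfloor-1.
\]
Start with $G_{m_0+1}=K_k$. For $m=m_0,m_0-1,\dots,1$, obtain $G_m$ from $G_{m+1}$ as follows.
\begin{enumerate}
\item Choose a set $X$ of $k$ vertices of $G_{m+1}$ that contains all vertices of generations $m+1,\dots,m+h$.
\item Add $m$ new vertices, each with neighbourhood $X$. These have \emph{generation} $m$.
\item Take two disjoint copies of the resulting graph, in which copies of a vertex keep its generation. Join each of the $2m$ vertices of generation $m$ to $\lfloor k/(2m)\rfloor$ vertices of the opposite copy of $X$.
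\end{enumerate}
The vertices of the initial $K_k$ have no generation. In $G_{m+1}$, generation $m+j$ has at most $m_02^j$ vertices. As $m_02^{h+1}\leq k$, the first step is always possible.
\end{eg}

\begin{proof}[Proof of the second part of Theorem~\ref{edge}]
Adding a vertex of degree $k$ creates no $(k+1)$-edge-connected subgraph, and neither does joining two disjoint graphs by at most $k$ edges. So $G_1$ has no such subgraph. It remains to estimate its degrees.

The copies of the vertices of $K_k$ have degree at least $k-1+m_0\geq k+\sqrt{k\ell}$. A vertex of generation $m\leq h$ has degree at least $k+\lfloor k/(2h)\rfloor\geq k+\sqrt{k\ell}$.

A vertex of generation $m>h$ lies in $X$ during each of the $h$ rounds that follow its creation. So its degree is at least
\[
k+\Bigl\lfloor\frac k{2m}\Bigr\rfloor+\sum_{j=1}^h(m-j)\geq k+\frac k{2m}+hm-h^2-1\geq k+\sqrt{2kh}-h^2-1.
\]
Since $2h=\ell-\log_2\ell-O(1)$, this is $k+\sqrt{k\ell}-o(\sqrt k)$.
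\end{proof}

\section{Concluding remarks}

Two quantitative questions remain. By Theorem~\ref{vertex} and Krone's construction, the answer to the first lies in the interval $[\frac{17}6,3)$.

\begin{que}
What is the infimum of the constants $C$ for which minimum degree $Ck$ forces a $(k+1)$-connected subgraph for all large $k$?
\end{que}

Most of the loss in our constant $\gamma$ arises in Proposition~\ref{stab}, so that is the natural place to look for an improvement.

The two bounds of Theorem~\ref{edge} differ by $O(\sqrt k\,(\log k)^{1/4})$. We expect Example~\ref{construction} to be closer to the truth.

\begin{que}
Does minimum degree $k+\sqrt{k\log_2k}+o(\sqrt k)$ force a $(k+1)$-edge-connected subgraph?
\end{que}

\begin{thebibliography}{9}

\bibitem{BK}
A.~Bernshteyn and A.~Kostochka.
On the number of edges in a graph with no $(k+1)$-connected subgraphs.
\emph{Discrete Math.} 339 (2016), 682--688.

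\bibitem{Carmesin}
J.~Carmesin.
Large highly connected subgraphs in graphs with linear average degree.
arXiv:2003.00942.

\bibitem{KroneAv}
M.~Krone.
Sufficient average degree conditions for the existence of large highly connected subgraphs.
arXiv:2511.08256.

\bibitem{Krone}
M.~Krone.
Sufficient minimum degree conditions for the existence of highly connected or edge-connected subgraphs.
arXiv:2508.07997, version of August 2026.

\bibitem{Mader71}
W.~Mader.
Minimale $n$-fach kantenzusammenh\"angende Graphen.
\emph{Math. Ann.} 191 (1971), 21--28.

\bibitem{Mader72}
W.~Mader.
Existenz $n$-fach zusammenh\"angender Teilgraphen in Graphen gen\"ugend gro\ss er Kantendichte.
\emph{Abh. Math. Sem. Univ. Hamburg} 37 (1972), 86--97.

\bibitem{Mader79}
W.~Mader.
Connectivity and edge-connectivity in finite graphs.
In \emph{Surveys in Combinatorics}, London Math. Soc. Lecture Note Ser. 38 (1979), 66--95.

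\bibitem{Matula}
D.~W.~Matula.
Ramsey theory for graph connectivity.
\emph{J. Graph Theory} 7 (1983), 95--103.

\end{thebibliography}

\end{document}
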